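# Partial Randomness of Recursively Enumerable Reals and K-Triviality of the Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real is recursively enumerable (r.e.) when some computable sequence of rationals increases to it. For computable $T\in(0,1]$, Tadaki gave ten equivalent conditions for an r.e. real to be partially random at rate $T$. We determine all $T$ for which this theorem is true: the ten conditions are equivalent if and only if $T$ is r.e. and K-trivial. For each such $T<1$, we also characterize the stronger Chaitin $T$-randomness of an r.e. real, a problem which Tadaki posed for computable $T$. Finally, we determine the rates $T<1$ at which some r.e. real has initial segment complexity $Tn+O(1)$.

*Key words:* algorithmic randomness, recursively enumerable real, partial randomness, K-triviality, Chaitin $\Omega$ number, program-size complexity

## 1 Introduction

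An *r.e. real* is the limit of a computable, increasing sequence of rationals. By the work of Chaitin [7], Solovay [15], Calude, Hertling, Khoussainov and Wang [6], and Kučera and Slaman [11], the random r.e. reals in $(0,1)$ are exactly the halting probabilities of optimal computers. They are also exactly the r.e. reals whose approximations converge most slowly. Tadaki [17, 18] extended this theory to *partial randomness*, where the first $n$ bits of a real are required to have complexity at least $Tn-O(1)$. He obtained ten equivalent conditions for each computable $T\in(0,1]$.

Two matters remain unsettled in [18]. The first is the hypothesis on $T$. Tadaki remarks that "computable" cannot be weakened to "r.e.", but the range of valid parameters is not identified. The second is the problem, raised at the end of [18], of finding similar characterizations of *Chaitin $T$-randomness*, where the complexity minus $Tn$ must tend to infinity.

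In this paper we settle both. Our main result, Theorem 4, says that the ten conditions are equivalent precisely when $T$ is a K-trivial r.e. real. It extends Tadaki's theorem to a dense set of noncomputable parameters and shows that no further extension is possible. Theorem 6 characterizes Chaitin $T$-randomness for all these parameters below $1$, and is also new for computable $T$. For example, an r.e. real $\alpha$ is Chaitin $T$-random if and only if $\alpha-\Omega_V(T)$ is r.e. for *every* optimal computer $V$.

Section 2 fixes notation, and Section 3 reviews earlier results. The main result is stated and proved in Section 4. Section 5 treats Chaitin $T$-randomness, and Section 6 treats r.e. reals of complexity $Tn+O(1)$. Section 7 lists two remaining questions.

## 2 Preliminaries

Natural numbers are identified with binary strings, $\lambda$ is the empty string, and logarithms have base two. We write $\alpha{\restriction}n$ for the first $n$ bits of the expansion of $\alpha-\lfloor\alpha\rfloor$ having infinitely many zeros. An *approximation* of $\alpha$ is a computable, strictly increasing sequence of rationals with limit $\alpha$. We shall often use the following observation.

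**(A)** If a computable sequence of reals $y_s$ converges to $y$, and $y_s\le y$ for all large $s$, then $y$ is r.e. If $\{y_s\}$ is non-decreasing, then $y$ has an approximation with $a_s\le y_s$ for all $s$.

For the second assertion, choose a rational $a_s$ strictly between $y_s-2^{1-s}$ and $y_s-2^{-s}$. The first follows by taking running maxima from some stage on.

### 2.1 Algorithmic information theory

See [8] for the standard facts in this subsection. A *computer* is a partial recursive function on strings with prefix-free domain. A computer is *optimal* if it simulates each computer with a bounded increase in program length. We write $H_V(x)$ for the length of a shortest $V$-program for $x$.

Fix an optimal computer $U$, put $H=H_U$, and let $p_0,p_1,\dots$ be a recursive enumeration of $\operatorname{dom}U$ without repetition. Put
$$H_s(x)=\min\{|p_i| : i<s,\ U(p_i)=x\},$$
with $\min\emptyset=\infty$. Complexity relative to an oracle $A$ is denoted by $H^A$.

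A *universal probability* is a lower-computable function $m\ge0$ on strings with $\sum_xm(x)\le1$ and $2^{-H(x)}=O(m(x))$. The *coding theorem* states that if $r\ge0$ is summable and lower-computable relative to $A$, then $H^A(x)\le-\log r(x)+O(1)$. The *Kraft–Chaitin theorem* states that a computable sequence of lengths $\ell_i$ with $\sum_i2^{-\ell_i}\le1$ is realized by a computable prefix-free sequence of distinct strings.

A real $T$ is *K-trivial* if $H(T{\restriction}n)\le H(n)+O(1)$. Computable reals are K-trivial, and noncomputable K-trivial r.e. reals exist [9]. The latter are dense, since finitely many bits may be changed.

**Theorem 1 (Nies [13]).** *If $T$ is K-trivial, then $H(x)\le H^T(x)+O(1)$ for all $x$.*

### 2.2 Partial randomness

Let $T\in(0,1]$. The following notions are from [16].

A real $\alpha$ is *weakly Chaitin $T$-random* if $H(\alpha{\restriction}n)\ge Tn-O(1)$. It is *Chaitin $T$-random* if $H(\alpha{\restriction}n)-Tn\to\infty$.

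A *Martin-Löf $T$-test* is a uniformly r.e. sequence of sets of strings $\mathcal C_1,\mathcal C_2,\dots$ with $\sum_{\sigma\in\mathcal C_n}2^{-T|\sigma|}\le2^{-n}$. No oracle is used, even if $T$ is noncomputable. A real $\alpha$ is *Martin-Löf $T$-random* if every such test has a level containing no prefix of $\alpha$.

For an optimal computer $V$, put $\Omega_V(T)=\sum_{p\in\operatorname{dom}V}2^{-|p|/T}$. The real $\Omega_U(1)$ is r.e., lies in $(0,1)$, and is weakly Chaitin $1$-random [7].

## 3 Previous results on the partial randomness of an r.e. real

An r.e. real $\alpha$ *dominates* an r.e. real $\beta$ if they have approximations with $\beta-b_s=O(\alpha-a_s)$.

**Theorem 2 (Solovay [15]; see [6]).** *If $\alpha$ dominates $\beta$, then $H(\beta{\restriction}n)\le H(\alpha{\restriction}n)+O(1)$.*

**Definition 1 (Tadaki [18]).** An approximation $\{b_s\}$ is *$T$-convergent* if $\sum_s(b_{s+1}-b_s)^T<\infty$. An r.e. real is *$T$-convergent* if it has such an approximation. An r.e. real is *$\Omega(T)$-like* if it dominates all $T$-convergent r.e. reals. An approximation $\{a_s\}$ of $\alpha$ is *$T$-universal* if $\beta-b_s=O(\alpha-a_s)$ for every $T$-convergent approximation $\{b_s\}$, where $\beta=\lim b_s$.

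The inequality $(x+y)^T\le x^T+y^T$ gives a way to build such approximations.

**(B)** Let $E_0\subseteq E_1\subseteq\cdots$ be a computable sequence of finite sets with union $E$. Let $\delta_e$ be computable positive rationals with $\sum_{e\in E}\delta_e^T<\infty$. Then $\sum_{e\in E_s}\delta_e-2^{-s}$ is a $T$-convergent approximation of $\sum_{e\in E}\delta_e$.

**Theorem 3 (Tadaki [18]).** *For computable $T\in(0,1]$ and r.e. $\alpha\in(0,1)$, the following are equivalent.*

- (i) *$\alpha$ is weakly Chaitin $T$-random.*
- (ii) *$\alpha$ is Martin-Löf $T$-random.*
- (iii) *$\alpha$ is $\Omega(T)$-like.*
- (iv) *$H(\beta{\restriction}n)\le H(\alpha{\restriction}n)+O(1)$ for each $T$-convergent r.e. real $\beta$.*
- (v) *For each $T$-convergent r.e. real $\gamma>0$, we have $\alpha=\beta+q\gamma$ for some r.e. $\beta\ge0$ and rational $q>0$.*
- (vi) *For each optimal $V$, we have $\alpha=\beta+q\,\Omega_V(T)$ for some r.e. $\beta\ge0$ and rational $q>0$.*
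- (vii) *$\alpha=\beta+\Omega_V(T)$ for some optimal $V$ and r.e. $\beta\ge0$.*
- (viii) *$\alpha=\sum_xm(x)^{1/T}$ for some universal probability $m$.*
- (ix) *All approximations of $\alpha$ are $T$-universal.*
- (x) *Some approximation of $\alpha$ is $T$-universal.*

From now on, (i)–(x) refer to these conditions, which make sense for every $T\in(0,1]$.

The subsequent work closest to ours is as follows. For computable $T$, Calude, Hay and Stephan [5] represented the weakly Chaitin $T$-random r.e. reals as halting probabilities of $T$-universal machines. For computable $T<1$ they also obtained an r.e. real of complexity $Tn+O(1)$. Tadaki [19] used this to relate $T$-convergent reals to the halting problem. Miyabe, Nies and Stephan [12] and Imai et al. [10] studied the filters which effective dimension defines in the Solovay degrees, that is, the degrees of domination. Reimann and Stephan [14] separated Chaitin $T$-randomness from its weak version.

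## 4 New results on the partial randomness of an r.e. real

**Theorem 4 (main result).** *Let $T\in(0,1]$. Conditions (i)–(x) are equivalent for every r.e. real $\alpha\in(0,1)$ if and only if $T$ is r.e. and K-trivial.*

The case $T=1$ is contained in Theorem 3, so **we assume $0<T<1$ in the rest of the paper**.

We shall measure all speeds of convergence against the functions
$$\kappa(s)=\min_{i\ge s}|p_i|,\qquad \varepsilon(s)=2^{-\kappa(s)/T}.$$
The function $\kappa$ is positive, non-decreasing and unbounded. A *witness* for $s$ is an index $i\ge s$ with $|p_i|=\kappa(s)$. Such an index satisfies $\kappa(i)=\kappa(s)$.

**Definition 2 (tameness).** The real $T$ is *tame* if there is a computable sequence of rationals $T_s$ with $|T-T_s|=O(1/\kappa(s))$.

By Lemma 1(c) below, r.e. reals and their differences are tame. For tame $T$, the next theorem shows that any failure of Theorem 3 already occurs among its first four conditions.

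**Theorem 5.** *Let $T$ be tame.*

1. *If $T$ is r.e. and not K-trivial, some r.e. $\alpha\in(0,1)$ satisfies (i) and none of (ii), (iii), (iv).*
2. *If $T$ is not r.e., some r.e. $\alpha\in(0,1)$ satisfies (ii), (iii), (iv) but not (i).*

### 4.1 The speed of convergence

The function $\kappa$ is an inverse of the prefix-free busy beaver function. The comparison of that function with the convergence of r.e. reals is due to Bienvenu and Shen [4] in the case $T=1$; see also Andreev [1]. Lemmas 1 and 2 adapt their idea and Chaitin's argument for the randomness of $\Omega$ [7].

**Lemma 1.** *Let $\{a_s\}$ be an approximation of $\alpha$.*

- (a) *We have $H(i)\le|p_i|+O(1)$ and $\kappa(i+1)\le H(i)+O(1)$. Consequently $\kappa(s)=\min_{i\ge s}H(i)+O(1)$ and $\kappa(s+1)\le\kappa(s)+O(1)$.*
- (b) *For each $n\ge1$ there is a stage $\tau(n)$ with $\alpha-a_{\tau(n)}<2^{1-n}$ and $H(\tau(n))\le H(\alpha{\restriction}n)+O(1)$.*
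- (c) *If $t>0$ and $H(\alpha{\restriction}n)\le tn+O(1)$, then $\alpha-a_s=O(2^{-\kappa(s)/t})$. In particular, this estimate always holds with $t=2$.*

*Proof.* (a) The map $p_i\mapsto i$ is a computer, which gives the first inequality. The first string outside $\{U(p_0),\dots,U(p_i)\}$ has complexity at most $H(i)+O(1)$, and its shortest program is some $p_j$ with $j>i$. This gives the second inequality. The consequences follow by monotonicity of $\kappa$ and by considering a witness for $s$.

(b) Let $\tau(n)$ be the least $s$ with $a_s>\lfloor\alpha\rfloor+0.(\alpha{\restriction}n)-2^{-n}$. It is computable from $\alpha{\restriction}n$.

(c) For large $s$, choose $n\ge1$ with $2^{1-n}\le\alpha-a_s<2^{2-n}$. Then $s<\tau(n)$, so $\kappa(s)\le tn+O(1)$ by (a) and (b). ∎

For tame $T$, we fix a sequence $T_s$ as in Definition 2 inside a compact subinterval of $(0,1)$. Then
$$|1/T-1/T_s|=O(1/\kappa(s)).\tag{1}$$
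If $T$ is r.e., we take $\{T_s\}$ to be an approximation of $T$ with $T_0>0$.

**Lemma 2.** *Let $T$ be tame, let $\{a_s\}$ be an approximation of $\alpha$, and put $\rho(s)=(\alpha-a_s)/\varepsilon(s)$.*

- (a) *$\alpha$ is weakly Chaitin $T$-random if and only if $\inf_s\rho(s)>0$.*
- (b) *$\alpha$ is Chaitin $T$-random if and only if $\rho(s)\to\infty$.*
- (c) *$H(\alpha{\restriction}n)\le Tn+O(1)$ if and only if $\sup_s\rho(s)<\infty$.*

*Proof.* At $s=\tau(n)$ we have $\rho(s)2^{-\kappa(s)/T}<2^{1-n}$ and $\kappa(s)\le H(\alpha{\restriction}n)+O(1)$. Hence
$$H(\alpha{\restriction}n)\ge Tn+T\log\rho(\tau(n))-O(1).$$
Since $\tau(n)\to\infty$, this proves the "if" parts of (a) and (b). The "only if" part of (c) is Lemma 1(c).

Now let $d$ be an integer with $\rho(s)\le2^{-d}$. Put $k=\kappa(s)$ and $n=\lfloor k/T\rfloor+d$, and suppose $n\ge1$. Let $i$ be a witness for $s$. By (1), $k/T_i=k/T+O(1)$. Thus $n$ can be computed from $p_i$, $d$ and $O(1)$ further bits. Moreover $0<\alpha-a_i\le\alpha-a_s\le2^{-n}$, so one more bit determines $\alpha{\restriction}n$. Since $k\le T(n-d+1)$, we obtain
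$$H(\alpha{\restriction}n)\le Tn-Td+2\log(|d|+1)+O(1),\tag{2}$$
with a constant independent of $s$ and $d$.

If $\inf\rho=0$, then (2) applies with arbitrarily large $d$, so $\alpha$ is not weakly Chaitin $T$-random. If $\rho$ does not tend to infinity, then (2) applies with one fixed $d$ and infinitely many $n$, so $\alpha$ is not Chaitin $T$-random. If $\rho$ is bounded, one fixed $d$ serves for all large $s$. The resulting values of $n$ have bounded gaps by Lemma 1(a), so $H(\alpha{\restriction}n)\le Tn+O(1)$ for all $n$. ∎

For computable $t$, the next lemma can be derived from [5] and Theorem 3; compare [19]. We give a direct argument, in which the oracle $t$ is needed only to assign weights.

**Lemma 3.** *Let $t\in(0,1)$ be K-trivial. If $\{d_i\}$ is a computable sequence of positive rationals with $\sum_id_i^t<\infty$, then $\sum_{i\ge s}d_i=O(2^{-\kappa(s)/t})$.*

*Proof.* For $n\in\mathbb N$, let $S_n(i)$ be the sum of those $d_j$ with $j<i$ and $d_j\le2^{-n}$. Define the uniformly decidable sets
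$$E_n=\{\,i : d_i>2^{-n}\ \text{ or }\ \lfloor2^nS_n(i+1)\rfloor>\lfloor2^nS_n(i)\rfloor\,\}.$$
We have $\#E_n\le\#\{i:d_i>2^{-n}\}+2^n\sum_{d_i\le2^{-n}}d_i$. Summing two geometric series, with $0<t<1$, gives
$$\sum_n2^{-tn}\#E_n\le\sum_i\Big(\sum_{n:\,2^{-n}<d_i}2^{-tn}+d_i\sum_{n:\,2^{-n}\ge d_i}2^{(1-t)n}\Big)=O\Big(\sum_id_i^t\Big).$$
So $r(i)=\sum_{n:\,i\in E_n}2^{-tn}$ is summable and lower-computable relative to $t$. The coding theorem and Theorem 1 give $H(i)\le tn+O(1)$ for $i\in E_n$.

For large $s$, choose $n\in\mathbb N$ with $2^{-n}<\sum_{i\ge s}d_i\le2^{1-n}$. Either some $d_i$ with $i\ge s$ exceeds $2^{-n}$, or $S_n$ increases by more than $2^{-n}$ after $s$. In both cases $E_n$ contains some $i\ge s$. Hence $\kappa(s)\le tn+O(1)$ by Lemma 1(a). ∎

**Lemma 4.** *Let $\{\ell_i\}$ be a computable sequence of natural numbers with $\sum_i2^{-\ell_i}<\infty$, and let $\theta_0>1$. There is a constant $C$ such that*
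$$\sum_{i\ge s}2^{-\theta\ell_i}\le(C2^{-\kappa(s)})^\theta\qquad\text{for all $s$ and all $\theta\ge\theta_0$.}$$

*Proof.* We may assume $\theta_0$ is rational. The case $\theta=\theta_0$ follows from Lemma 3 with $t=1/\theta_0$ and $d_i=2^{-\lfloor\theta_0\ell_i\rfloor}$. The general case follows because $(\sum x_i^\theta)^{1/\theta}$ is non-increasing in $\theta$. ∎

For tame $T$, define
$$z_s=\sum_{i<s}2^{-\lceil|p_i|/T_i\rceil},\qquad Z=\lim_sz_s.$$
Since $T_i<1$, Kraft's inequality gives $0<Z<1$.

**Lemma 5.** *We have $Z-z_s=\Theta(\varepsilon(s))$, and hence $H(Z{\restriction}n)=Tn+O(1)$. If $T$ is r.e., then $\{z_s\}$ is $T$-convergent.*

*Proof.* By (1), the term indexed by a witness for $s$ is $\Theta(\varepsilon(s))$. This gives the lower bound.

Also by (1), there is $c$ such that $1/T_i\ge\theta_s:=1/T-c/\kappa(s)$ for all $i\ge s$. Since $\theta_s\to1/T>1$, Lemma 4 gives
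$$Z-z_s\le(C2^{-\kappa(s)})^{\theta_s}=O(\varepsilon(s))$$
for large $s$. The complexity estimate follows from Lemma 2.

If $T$ is r.e., then $T_i\le T$, so $(z_{i+1}-z_i)^T\le2^{-|p_i|}$. ∎

### 4.2 The sufficiency of K-triviality

Some implications need no hypothesis on $T$. The first one below uses the argument of Kučera and Slaman [11], as adapted in [17].

**Lemma 6.** *For every $T$ and every r.e. $\alpha\in(0,1)$, we have* (ii) ⇒ (ix) ⇒ (x) ⇒ (iii) ⇒ (iv).

*Proof.* Only the first implication needs proof, since the last is Theorem 2 and the others are immediate. Let $\{a_s\}$ approximate $\alpha$, let $\{b_s\}$ be a $T$-convergent approximation of $\beta$, and put $d_s=b_{s+1}-b_s$. For a rational $q>0$, define
$$x_0=a_0,\qquad x_{s+1}=\max(a_{s+1},\,x_s+qd_s).$$
Then $x_j\ge a_s+q(b_j-b_s)$ for $j\ge s$. Suppose that $\alpha-a_s<q(\beta-b_s)$ for some $s$. There is then a least $j$ with $x_{j+1}>\alpha$, and for this $j$ we have $\alpha\in[x_j,x_j+qd_j)$.

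For small $q$, cover each $[x_j,x_j+qd_j)\cap[0,1)$ by at most two dyadic intervals of length less than $2qd_j$. The corresponding strings satisfy $\sum2^{-T|\sigma|}\le2\sum_j(2qd_j)^T$. Taking $q=2^{-Mn}$, with $M$ a large fixed integer, gives level $n$ of a Martin-Löf $T$-test. By (ii), some level does not cover $\alpha$. For its value of $q$, we have $\alpha-a_s\ge q(\beta-b_s)$ for all $s$. ∎

*Proof of the "if" part of Theorem 4.* Let $T$ be r.e. and K-trivial.

**Step 1: conditions (i)–(iv), (ix) and (x).** Given a Martin-Löf $T$-test, put $r(\sigma)=\sum_{n:\,\sigma\in\mathcal C_{2n}}2^{n-T|\sigma|}$. This function is summable and lower-computable relative to $T$. The coding theorem and Theorem 1 give $H(\sigma)\le T|\sigma|-n+O(1)$ for $\sigma\in\mathcal C_{2n}$. Thus (i) implies (ii).

By Lemma 5, condition (iv) with $\beta=Z$ implies (i). Together with Lemma 6, this shows that the six conditions are equivalent.

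**Step 2: the cost of replacing $T$ by $T_s$.** K-triviality gives $H(T{\restriction}n)=O(\log(n+1))$. Lemma 1(c) with $t=T/2$ therefore yields
$$T-T_s=o(\varepsilon(s)).\tag{3}$$
On $[T_0,T]$, the derivative of $x\mapsto2^{-\ell/x}$ is $O(2^{-\ell})$ uniformly in $\ell\in\mathbb N$, because $T<1$. Hence, uniformly in $\ell$,
$$0\le2^{-\ell/T}-2^{-\ell/T_s}=O\big(2^{-\ell}(T-T_s)\big).\tag{4}$$

Let $V$ be optimal, enumerate its domain without repetition as $v_0,v_1,\dots$, and put $\omega_s=\sum_{i<s}2^{-|v_i|/T_s}$. Apply (3), (4) and Kraft's inequality to the terms with $i<s$, and Lemma 4 to the remaining terms. This gives
$$0\le\Omega_V(T)-\omega_s=O(\varepsilon(s)).\tag{5}$$
In the same way,
$$0\le\sum_{x\ne\lambda}2^{-H(x)/T}-\sum_{x\ne\lambda}2^{-H_s(x)/T_s}=O(\varepsilon(s)).\tag{6}$$
Here we use that if $H_s(x)>H(x)$, a shortest program for $x$ is some $p_i$ with $i\ge s$.

**Step 3: (i) implies (v)–(viii).** Assume (i), and fix an approximation of $\alpha$. By Lemma 2, $\alpha-a_s\ge c\,\varepsilon(s)$ for some $c>0$.

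If $\{g_s\}$ is a $T$-convergent approximation of $\gamma$, then $\gamma-g_s=O(\varepsilon(s))$ by Lemma 3. For a small rational $q>0$, we therefore have $a_s-qg_s\le\alpha-q\gamma$ for all $s$, and $\alpha-q\gamma\ge0$. By (A), condition (v) holds. The same argument with (5) proves (vi).

Next, let $W>0$ and a computable sequence $w_s\ge0$ satisfy $0\le W-w_s=O(\varepsilon(s))$. Put
$$y=\alpha-2^{-j/T}W,\qquad y_s=a_s-2^{-j/T_s}w_s.$$
By (3) and (4), for every sufficiently large integer $j$ we have
$$0<y<1,\qquad y_s\to y,\qquad y-y_s\ge\tfrac c2\,\varepsilon(s)\ \text{ for all large }s.\tag{7}$$
In particular, $y$ is r.e.

Take $W=\Omega_U(T)$, using (5). The optimal computer $V$ defined by $V(0^jp)=U(p)$ has $\Omega_V(T)=2^{-j/T}W$. This proves (vii).

For (viii), take $W=\sum_{x\ne\lambda}2^{-H(x)/T}$, using (6), and define
$$m(\lambda)=y^T,\qquad m(x)=2^{-j-H(x)}\quad(x\ne\lambda).$$
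Then $\sum_xm(x)^{1/T}=\alpha$. For large $j$ we also have $\sum_xm(x)\le\alpha^T+2^{-j}\le1$.

It remains to show that $y^T$ is r.e. For large $s$ we have $0<y_s<y<1$, and hence
$$y^T-y_s^{T_s}=(y^T-y_s^T)+(y_s^T-y_s^{T_s})\ge T(y-y_s)-O(T-T_s).$$
The right side is eventually positive by (3) and (7). So $y^T$ is r.e. by (A), and $m$ is a universal probability.

**Step 4: each of (v)–(viii) implies (i).** These conditions give $\alpha=\beta+q\gamma$, where $\beta$ is r.e., $q>0$ is rational, and $\gamma$ is $Z$, $\Omega_V(T)$ or $\sum_xm(x)^{1/T}$. By (A) and Lemma 2(a), it suffices to find a computable non-decreasing sequence $y_s\to\gamma$ with $\varepsilon(s)=O(\gamma-y_s)$.

For $Z$, this is Lemma 5. For the other two reals, take respectively
$$y_s=\sum_{l<s,\ V(v_l)<s}2^{-|v_l|/T_s},\qquad y_s=\sum_{x<s}m_s(x)^{1/T_s},$$
where the $m_s(x)\ge0$ are computable rationals tending non-decreasingly to $m(x)$. If $i$ is a witness for $s$, then $\gamma-y_s$ is at least $2^{-H_V(i)/T}$ or $m(i)^{1/T}$, respectively. Both are at least a constant multiple of $\varepsilon(s)$, since $H(i)\le\kappa(s)+O(1)$. ∎

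### 4.3 The necessity of K-triviality

*Proof of Theorem 5(1).* Let $T$ be r.e. The real $Z$ satisfies (i) by Lemma 5. In view of Lemma 6, it suffices to show that if $Z$ satisfies (iv), then $T$ is K-trivial. We may assume that $T$ is irrational.

The idea is to encode a guess $\sigma$ for $T{\restriction}u$ as a program length $k$, and to increase a real whenever a program of length at most $k$ halts. Guesses that are too small contribute little to the sum of $T$-th powers. For the correct guess, (iv) forces many programs to halt, and this makes $k$ simple.

For a nonempty string $\sigma$, write $u=|\sigma|$ and $r=0.\sigma$, and let $k$ be the integer with binary notation $1\sigma$. Thus $2^u\le k<2^{u+1}$. Let $E$ be the set of triples $(\sigma,d,i)$, with $d,i\in\mathbb N$, such that
$$0<r<T,\qquad|p_i|\le k,\qquad\#\{j\le i:|p_j|\le k\}\le2^{k-H(u)-2d}.$$
This set is r.e. Give such a triple the weight
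$$\delta=2^{-\lceil(k-d)/r\rceil}.$$

For fixed $(\sigma,d)$ there are at most $2^{k-H(u)-2d}$ triples, and there are none unless $2d\le k$. In that case
$$(k-d)\,T/r\ge k-d+2^{u-1}(T-r).$$
Consequently,
$$\sum_E\delta^T\le\sum_{u,d}2^{-H(u)-d}\sum_{|\sigma|=u,\ 0.\sigma<T}2^{-2^{u-1}(T-0.\sigma)}\le2\sum_{l\ge0}2^{-l/2}<\infty.$$

Enumerate $E$ so that $(\sigma,d,i)\in E_s$ implies $s>i+1$. By (B), we obtain a $T$-convergent approximation $\{b_s\}$ of $\beta=\sum_E\delta$. Condition (iv) for $Z$ gives $H(\beta{\restriction}n)\le Tn+O(1)$. By Lemma 1(c), there is $C$ such that
$$\beta-b_s\le C\varepsilon(s)\quad\text{for all }s.\tag{8}$$

Put $N(k)=\#\{i:|p_i|\le k\}$. Take $\sigma=T{\restriction}u$, with $u$ so large that $r\ge T/2$ and $N(k)\ge1$. Suppose that $d\in\mathbb N$ satisfies $N(k)\le2^{k-H(u)-2d}$, and let $i$ be the last index with $|p_i|\le k$. Then $(\sigma,d,i)\in E\setminus E_{i+1}$ and $\kappa(i+1)>k$. By (8), this triple has weight
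$$\delta\le C2^{-k/T}.$$
On the other hand, $0<T-r<2^{-u}$ gives $(k-d)/r\le(k-d)/T+4/T^2$, so
$$\delta\ge2^{-(k-d)/T-4/T^2-1}.$$
Together these imply $2^{d/T}\le C2^{1+4/T^2}$.

Fix $d$ too large for the last inequality. For all large $u$, with $\sigma=T{\restriction}u$, we must then have
$$N(k)>2^{k-H(u)-2d}.$$
Now $k\mapsto N(k)2^{-k}$ is lower-computable, and its sum is $\sum_i2^{1-|p_i|}\le2$. As in Chaitin's counting theorem, the coding theorem yields
$$H(k)\le k-\log N(k)+O(1)\le H(u)+O(1).$$
Since $k$ determines $T{\restriction}u$, the real $T$ is K-trivial. ∎

*Proof of Theorem 5(2).* Put
$$\alpha=\sum_i\frac{2^{-\lceil|p_i|/T_i\rceil}}{|p_i|}\in(0,1),$$
with partial sums $a_s$ over $i<s$. Lemma 5 and the term indexed by a witness for $s$ give $\alpha-a_s=\Theta(\varepsilon(s)/\kappa(s))$. By Lemma 2(a), condition (i) fails. By Lemma 2(b), applied with parameter $t$, the real $\alpha$ is Chaitin $t$-random for every rational $t\in(0,T)$.

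Let $\{\mathcal C_n\}$ be a Martin-Löf $T$-test with union $D$, so that $\sum_{\sigma\in D}2^{-T|\sigma|}\le1$. We claim that $\sum_{\sigma\in D}2^{-t|\sigma|}$ converges for some rational $t\in(0,T)$. Otherwise, a positive rational $t$ would be below $T$ exactly when this sum exceeds $1$. That is an r.e. condition, so $T$ would be r.e.

For such a $t$, the coding theorem gives $H(\sigma)\le t|\sigma|+O(1)$ on $D$. Hence $D$ contains only finitely many prefixes of $\alpha$. Strings in $\mathcal C_n$ have length at least $n/T$, so some level contains no prefix of $\alpha$. Thus (ii) holds, and Lemma 6 gives (iii) and (iv). ∎

*Proof of the "only if" part of Theorem 4.* Suppose the ten conditions are equivalent. By Theorem 5, it is enough to prove that $T$ is tame.

The real $\Omega_U(1)$ satisfies (i), and therefore (vii). So $\Omega_V(T)$ is a difference of r.e. reals for some optimal $V$. By Lemma 1(c), there is a computable sequence of rationals $y_s$ with
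$$|\Omega_V(T)-y_s|=O(2^{-\kappa(s)/2}).$$
Enumerate $\operatorname{dom}V$ as $v_0,v_1,\dots$ and put $F_s(x)=\sum_{i<s}2^{-|v_i|/x}$. Lemma 1(c), applied to $\Omega_V(1)$, shows that uniformly for $0<x\le1$,
$$0\le\Omega_V(x)-F_s(x)\le\sum_{i\ge s}2^{-|v_i|}=O(2^{-\kappa(s)/2}).$$

Fix rationals $0<t_0<T<t_1<1$. Compute a rational $T_s\in[t_0,t_1]$ at which $|F_s(x)-y_s|$ is within $2^{-s}$ of its minimum on this interval. Comparison with $x=T$ gives
$$|\Omega_V(T_s)-\Omega_V(T)|=O(2^{-\kappa(s)/2}+2^{-s})=O(1/\kappa(s)),$$
where we used $\kappa(s)=O(\log(s+2))$ from Lemma 1(a). Every term of $\Omega_V(x)$ increases with $x$, and the derivative of the first term has a positive lower bound on $[t_0,t_1]$. Hence $|T_s-T|=O(1/\kappa(s))$. ∎

Tadaki [16] proved that (i) and (ii) agree on all reals when $T$ is computable. Among r.e. parameters, we obtain the exact range of this result too.

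**Corollary 1.** *For r.e. $T$, weak Chaitin $T$-randomness and Martin-Löf $T$-randomness agree on all reals if and only if $T$ is K-trivial.*

*Proof.* The sets $\{\sigma:H(\sigma)<T|\sigma|-n\}$ form a Martin-Löf $T$-test, so (ii) implies (i) for all reals. If $T$ is K-trivial, the proof of (i) ⇒ (ii) in Step 1 applies to all reals. Otherwise apply Theorem 5(1). ∎

## 5 New characterizations of the Chaitin $T$-randomness of an r.e. real

We now answer the question at the end of [18].

**Theorem 6.** *Let $T\in(0,1)$ be r.e. and K-trivial, for instance computable. For an r.e. real $\alpha\in(0,1)$, the following are equivalent.*

- (a) *$\alpha$ is Chaitin $T$-random.*
- (b) *$H(\alpha{\restriction}n)-H(\beta{\restriction}n)\to\infty$ for each $T$-convergent r.e. real $\beta$.*
- (c) *Every approximation $\{a_s\}$ of $\alpha$ satisfies $(\beta-b_s)/(\alpha-a_s)\to0$ for all $T$-convergent approximations $\{b_s\}$, where $\beta=\lim b_s$.*
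- (d) *Some approximation of $\alpha$ has the property in* (c).
- (e) *$\alpha-\gamma$ is r.e. for each $T$-convergent r.e. real $\gamma$.*
- (f) *$\alpha-\Omega_V(T)$ is r.e. for each optimal computer $V$.*

The restriction $T<1$ is needed. For $T=1$, condition (e) with $\gamma=2\alpha$ would make $\alpha$ computable, whereas $\Omega_U(1)$ is Chaitin $1$-random [8].

Ratios of errors as in (c) were studied for random $\alpha$ by Barmpalias and Lewis-Pye [2], and strengthened forms of domination appear in [10]. The final diagonalization below is of the kind used for differences of r.e. reals in [3]. To carry it out within a finite sum of $T$-th powers, we first assign a prefix of $\alpha$ to every requirement.

**Lemma 7.** *Let $T$ be r.e., and let $\alpha\in(0,1)$ be an irrational r.e. real which is not Chaitin $T$-random. There is an r.e. set $P$ of pairs $(\sigma,e)$ such that*

1. *$\sum_{(\sigma,e)\in P}2^{-T|\sigma|}<\infty$, and*
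2. *for each $e\in\mathbb N$, some $(\sigma,e)\in P$ has $\sigma$ a prefix of $\alpha$.*

*Proof.* Choose an integer $c$ such that
$$W=\{\sigma\ne\lambda:H(\sigma)<T|\sigma|+c\}$$
contains infinitely many prefixes of $\alpha$. This set is r.e., and $\sum_{\sigma\in W}2^{-T|\sigma|}\le2^c$. Enumerate it without repetition as $\sigma_0,\sigma_1,\dots$, and put $W_s=\{\sigma_0,\dots,\sigma_s\}$. Fix an approximation $\{a_s\}$ of $\alpha$ inside $(0,1)$.

Call $\sigma\in W_s$ *current* at stage $s$ if it is a prefix of $a_s$. Its *rank* at that stage is the number of its proper prefixes in $W_s$. Put $(\sigma,e)$ into $P$ whenever $\sigma$ is current with rank $e$. The $(e+1)$-st shortest prefix of $\alpha$ in $W$ is current with rank $e$ at all large stages. This proves property 2.

Since $\{a_s\}$ increases, the stages at which a given string is current form an interval. Suppose a new pair $(\sigma,e)$ appears at stage $s$ and is not the first pair containing $\sigma$. Then $\sigma$ was current at stage $s-1$ with a different rank, so $\sigma_s$ is a proper prefix of $\sigma$. At most one string of each length is current at stage $s$. Therefore
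$$\sum_{(\sigma,e)\in P}2^{-T|\sigma|}\le\sum_{\sigma\in W}2^{-T|\sigma|}+\sum_s\sum_{n>|\sigma_s|}2^{-Tn}\le\frac{2^c}{1-2^{-T}}.\qquad∎$$

*Proof of Theorem 6.* By Lemmas 3 and 2(c), every $T$-convergent approximation satisfies $\beta-b_s=O(\varepsilon(s))$, and its limit satisfies $H(\beta{\restriction}n)\le Tn+O(1)$. Thus (a) implies (b) and, by Lemma 2(b), also (c). Taking $\beta=Z$ shows that (b) implies (a). Clearly (c) implies (d), and (d) implies (e) by (A). Lemma 2(b), estimate (5) and (A) show that (a) implies (f). Two implications remain.

**(f) ⇒ (e).** Let $\{g_s\}$ be a $T$-convergent approximation of $\gamma$. Choose an integer $j$ with $\gamma-g_s\le2^{(j-1)/T}\varepsilon(s)$ for all $s$. Then choose $s_0$ with $\sum_{i\ge s_0}2^{j-|p_i|}\le1$. The Kraft–Chaitin theorem gives a computable prefix-free sequence $v_i$, for $i\ge s_0$, with $|v_i|=|p_i|-j$. Define an optimal computer by $V(0v_i)=\lambda$ and $V(1p)=U(p)$, and put
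$$y_s=\sum_{s_0\le i<s}2^{-(|v_i|+1)/T_s}+\sum_{i<s}2^{-(|p_i|+1)/T_s}.$$
Then $y_s\to\Omega_V(T)$. For $s\ge s_0$, a witness for $s$ shows that
$$\Omega_V(T)-y_s\ge2^{(j-1)/T}\varepsilon(s)\ge\gamma-g_s.$$
By (A), the real $\Omega_V(T)-\gamma$ is r.e. Adding the r.e. real $\alpha-\Omega_V(T)$ proves (e).

**(e) ⇒ (a).** Since $\alpha-Z$ is r.e., Lemmas 5 and 2(a) show that $\alpha$ is weakly Chaitin $T$-random. In particular, it is irrational. Suppose that (a) fails, and take $P$ from Lemma 7.

Let $\eta_{e,s}$ be the largest rational enumerated by stage $s$ in the $e$-th r.e. set of rationals, or $-\infty$ if there is none. Every r.e. real equals $\sup_s\eta_{e,s}$ for some $e$.

Start with $g_0=0$. At stage $s$, *use* each pair $(\sigma,e)$ which has appeared in $P$, has not yet been used, and satisfies
$$\eta_{e,s}+g_s>0.\sigma-2^{-|\sigma|}.$$
Obtain $g_{s+1}$ from $g_s$ by adding $2^{1-|\sigma|}$ for each pair used at this stage. By Lemma 7 and (B), $\gamma=\lim g_s$ is a $T$-convergent r.e. real.

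By (e), we have $\alpha-\gamma=\sup_s\eta_{e,s}$ for some index $e$. Choose $(\sigma,e)\in P$ with $\sigma$ a prefix of $\alpha$. Since $\eta_{e,s}+g_s\to\alpha$, this pair is used at some stage $s$. But then
$$\alpha\ge\eta_{e,s}+g_{s+1}>0.\sigma+2^{-|\sigma|}>\alpha,$$
a contradiction. ∎

## 6 Further properties of tameness

Tameness served above as an auxiliary notion. It is also exactly the condition under which the existence theorem of Calude, Hay and Stephan [5] holds.

**Theorem 7.** *Let $T\in(0,1)$. There is an r.e. real $\alpha$ with $H(\alpha{\restriction}n)=Tn+O(1)$ if and only if $T$ is tame. In that case, an r.e. real is weakly Chaitin $T$-random if and only if it dominates $Z$.*

*Proof.* If $T$ is tame, both assertions follow from Lemma 5, Lemma 2(a) and Theorem 2.

Conversely, let $\alpha$ be r.e., and let $c$ be an integer with $|H(\alpha{\restriction}n)-Tn|\le c$ for all $n\ge1$. Then $\alpha$ is irrational, and we may assume that $\alpha$ and its approximation $\{a_s\}$ lie in $(0,1)$. At stage $s$, find the largest $n\le s$ for which some rational $t$ satisfies
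$$|H_s(a_s{\restriction}l)-tl|\le c\qquad(1\le l\le n),\tag{9}$$
and let $T_s$ be such a $t$. This is effective, since it amounts to intersecting finitely many closed intervals with rational endpoints.

Let $s(n)$ be the least $s\ge n$ such that $a_s{\restriction}n=\alpha{\restriction}n$ and $H_s(\alpha{\restriction}l)=H(\alpha{\restriction}l)$ for $1\le l\le n$. These equalities persist at later stages. We can compute $s(n)$ from $\alpha{\restriction}n$ and the values $H(\alpha{\restriction}l)$ for $l\le n$. Consecutive values differ by at most $2c+1$, so $H(s(n))=O(n)$. By Lemma 1(a), there is an integer $C$ such that $s\le s(n)$ implies $\kappa(s)\le Cn$.

For large $s$, put $n=\lfloor\kappa(s)/(C+1)\rfloor\ge1$. Then $s>s(n)$, so $t=T$ satisfies (9) for this $n$. Some rational satisfies it as well, and therefore so does $T_s$. Taking $l=n$ gives $|T_s-T|\le2c/n=O(1/\kappa(s))$. ∎

## 7 Concluding remarks

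We have shown that the ten characterizations of [18] hold exactly at the K-trivial r.e. parameters, and we have characterized Chaitin $T$-randomness at all these parameters below $1$.

Two questions are left open. By Theorem 7, the weakly Chaitin $T$-random r.e. reals have a least Solovay degree for every tame $T$, including those for which Theorem 3 fails. We do not know whether such a least degree can exist for a non-tame $T$. We also do not know whether the hypothesis on $T$ in Theorem 6 is necessary, as it is in Theorem 4.

## References

1. M. Andreev, Busy beavers and Kolmogorov complexity. arXiv:1703.05170.
2. G. Barmpalias and A. Lewis-Pye, Differences of halting probabilities. *J. Comput. System Sci.* 89 (2017). arXiv:1604.00216.
3. G. Barmpalias and A. Lewis-Pye, A note on the differences of computably enumerable reals. arXiv:1604.05192.
4. L. Bienvenu and A. Shen, Random semicomputable reals revisited. arXiv:1110.5028.
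5. C. S. Calude, N. J. Hay and F. Stephan, Representation of left-computable ε-random reals. *J. Comput. System Sci.* 77 (2011), 812–819.
6. C. S. Calude, P. H. Hertling, B. Khoussainov and Y. Wang, Recursively enumerable reals and Chaitin Ω numbers. *Theoret. Comput. Sci.* 255 (2001), 125–149.
7. G. J. Chaitin, A theory of program size formally identical to information theory. *J. ACM* 22 (1975), 329–340.
8. R. G. Downey and D. R. Hirschfeldt, *Algorithmic Randomness and Complexity*. Springer, 2010.
9. R. G. Downey, D. R. Hirschfeldt, A. Nies and F. Stephan, Trivial reals. *Proc. 7th and 8th Asian Logic Conferences* (2003), 103–131.
10. H. Imai, M. Kumabe, K. Miyabe, Y. Mizusawa and T. Suzuki, Rational sequences converging to left-c.e. reals of positive effective Hausdorff dimension. In *Computability Theory and Foundations of Mathematics*, World Scientific, 2022.
11. A. Kučera and T. A. Slaman, Randomness and recursive enumerability. *SIAM J. Comput.* 31 (2001), 199–211.
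12. K. Miyabe, A. Nies and F. Stephan, Randomness and Solovay degrees. *J. Log. Anal.* 10 (2018).
13. A. Nies, Lowness properties and randomness. *Adv. Math.* 197 (2005), 274–305.
14. J. Reimann and F. Stephan, On hierarchies of randomness tests. *Proc. 9th Asian Logic Conference*, World Scientific, 2006.
15. R. M. Solovay, Draft of a paper (or series of papers) on Chaitin's work. Unpublished manuscript, 1975.
16. K. Tadaki, A generalization of Chaitin's halting probability Ω and halting self-similar sets. *Hokkaido Math. J.* 31 (2002), 219–253.
17. K. Tadaki, Equivalent characterizations of partial randomness for a recursively enumerable real. arXiv:0805.2691.
18. K. Tadaki, Partial randomness and dimension of recursively enumerable reals. *Proc. MFCS 2009*. arXiv:0906.2812.
19. K. Tadaki, A computational complexity-theoretic elaboration of weak truth-table reducibility. arXiv:1107.3746.
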